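# Stable and unstable periodic wave solutions to the osmosis K(2,2) equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the spectral stability of every smooth periodic traveling wave of the osmosis K(2,2) equation
$$u_t+(u^2)_x-(u^2)_{xxx}=0 .$$
Up to scaling, these waves depend on two parameters. A single analytic curve divides the parameter region. The waves on the curve and on one side of it are spectrally stable on the whole line, and all the others are modulationally unstable. The curve lies between two explicit lines. No restriction is placed on the amplitude.

## 1. Introduction

Rosenau and Hyman [1] proposed the equations
$$u_t\pm(u^n)_x+(u^n)_{xxx}=0,\qquad n>1, \tag{1.1}$$
as models of nonlinear dispersion, and found compactons for the upper sign. These equations are not integrable; see Hyman's recent account [2]. Xu and Tian [3] studied the osmosis K(2,2) equation
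$$u_t+(u^2)_x-(u^2)_{xxx}=0 \tag{1.2}$$
and obtained peaked waves. Zhou and Tian [4] found its smooth solitons. Zhou, Tian and Fan [5] expressed its solitary and periodic waves through elliptic integrals, in terms of the speed $c$ and two integration constants $a,b$. Later, Chen and Li [6] studied its single-peak solitary waves, and Chen, Ding and Huang [7] used small periodic waves to show that its solution map is not uniformly continuous. To our knowledge, it has not been determined which of the periodic waves are stable.

More is known for other equations of KdV type. Bottman and Deconinck [8] used integrability to prove that cnoidal waves are spectrally stable. Bronski and Johnson [9] reduced the modulational stability of generalized KdV waves to the sign of a discriminant. For the modified KdV equation, this sign is given by the number of real roots of a quartic; see [10]. Bronski, Hur and Marangell [11] described the spectrum through the trace of the monodromy matrix. Without integrability such criteria are usually evaluated numerically or in a limiting regime, such as that of small amplitude [12].

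In this paper we find the exact set of stable periodic waves of Eq. (1.2). With an amplitude parameter $\tau\in(0,1)$, a wave is stable if and only if
$$a\ge A_*(\tau)\,c^2,\qquad\text{where } A_* \text{ is analytic and }\ \tfrac49<A_*<\tfrac{12}{25}.$$
Hence two of the three families of smooth periodic waves in [5] are entirely unstable, and the curve splits the third. The key step is an identity (Lemma 5) which shows that stability can change in only one direction as $a/c^2$ increases.

The paper is arranged as follows. Section 2 recalls the waves and attaches a quartic polynomial to each. Section 3 relates this polynomial to the spectrum. It adapts the methods of [9, 11], and the analysis of branch points due to McKean [13] and Badanin and Korotyaev [14]. Section 4 states and proves the main theorem. Section 5 concludes.

## 2. Periodic solutions to a first-order ordinary differential equation

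Put $u=\varphi(\xi)$, $\xi=x-ct$ and $w=\varphi^2$. Two integrations give, as in [5],
$$w''=h:=\varphi^2-c\varphi+\tfrac a2,\qquad w'^2=W:=\varphi^4-\tfrac{4c}3\varphi^3+a\varphi^2+b. \tag{2.1}$$
Subscripts $w$ and $\varphi$ denote derivatives, so $W_w=2h$. There is no nonconstant periodic solution for $c=0$. By the symmetry $(u,t)\mapsto(-u,-t)$ we may take $c>0$.

A smooth nonconstant periodic solution cannot vanish. Otherwise $b=0$, and $4\varphi''=\varphi-2c/3$ wherever $\varphi\neq0$. The zeros are then isolated, so this equation holds everywhere, and it has no such solution. Thus $\varphi$ oscillates about a nonzero local maximum point of $W$. If $p<r$ are the roots of $h$, this happens exactly when
$$0<a<\tfrac{c^2}2,\qquad b_L<b<\min(0,b_R),\qquad b_L=\tfrac13p^3(p-2r),\quad b_R=\tfrac13r^3(r-2p). \tag{2.2}$$
The roots of $W$ then satisfy $\varphi_1<0<\alpha<p<\beta<r<\varphi_4$. The profile is analytic, has range $[\alpha,\beta]$, and can be taken even. Let $T$ be its period.

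Up to the scaling $u\mapsto\kappa u(x,\kappa t)$, the wave is determined by
$$A=\frac a{c^2},\qquad \tau=\frac{b-b_L}{b_R-b_L}=\frac{W(p)}{W(p)-W(r)}\in(0,1).$$
The limit $\tau=0$ is the constant state $p$, with $T=2\pi/k_0$ and $k_0^2=(r-p)/(2p)$.

For small $\delta>0$ we have $w'\ne0$ on the line $\operatorname{Im}\xi=\delta$. Define
$$J[G]=\int_{i\delta}^{T+i\delta}G\,d\xi=\oint GW^{-1/2}dw,\qquad I[G]=J\Big[\frac G{2\varphi}\Big],\qquad \Lambda[G]=-J\Big[\frac GW\Big].$$
The contour surrounds $[\alpha^2,\beta^2]$. These quantities are analytic in the parameters up to and including $\tau=0$. If $G$ is regular on the range of the wave, $J[G]$ is the ordinary integral over a real period. Integration by parts gives
$$J[hG]=-J[WG_w],\qquad \Lambda[hG]=-J[G_w]=-I[G_\varphi]. \tag{2.3}$$

For polynomials $G(w)$ of degree at most four, put
$$\mathfrak L[G]=\Lambda[G]+J\big[\tfrac12G_{ww}+\tfrac18WG_{wwww}\big],$$
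and define
$$q(\eta)=\mathfrak L[(w-\eta)^4]=\Lambda[(w-\eta)^4]+J[6(w-\eta)^2+3W]. \tag{2.4}$$
We call the wave

- *definite* if $q$ has degree four and $q>0$ on $\mathbb R$;
- *indefinite* if $q$ takes a negative value;
- *critical* otherwise.

The first two conditions are open, and all three are invariant under scaling.

**Lemma 1.** For an indefinite wave, $q$ has two nonreal roots and two simple real roots, one of which may be $\infty$. For a critical wave, $q$ has degree four and a single real root $\eta$, with $q''(\eta)>0$ and $\eta>\beta^2$.

*Proof.* Write $W=\Delta g$, where
$$\Delta=(w-\alpha^2)(\beta^2-w),\qquad g=\frac{(\varphi-\varphi_1)(\varphi_4-\varphi)}{(\varphi+\alpha)(\varphi+\beta)}.$$
With $\gamma=\alpha\beta/(\alpha+\beta)$, Vieta's formulas give
$$1+g=\frac{4c(\varphi+\gamma)}{3(\varphi+\alpha)(\varphi+\beta)},\qquad -g_w=\frac{\varphi+2\gamma}{2(\varphi+\gamma)}\cdot\frac{1+g}{(\varphi+\alpha)(\varphi+\beta)}.$$
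Since $\varphi_1<\alpha$ and $\varphi_4>\beta$, we obtain $g_w<0$ and $\Delta g_w^2\le g(1+g)^2$ on the wave.

For $z=x_0+x_1w$, the first identity in (2.3) with $G=z/g$ gives $J[\Delta_wz]=J[\Delta zg_w/g-2\Delta x_1]$. Hence, for real $(x_0,x_1)\ne0$,
$$\mathfrak L[-\Delta z^2]=J\Big[\frac{1+g}g z^2-\frac{2\Delta g_w}g zx_1+3\Delta(1+g)x_1^2\Big]>0. \tag{2.5}$$
Up to a positive factor, the left side is a second directional derivative of the binary form $\mathfrak L[(x_0+x_1w)^4]$. By Rolle's theorem, directional derivatives preserve the property of having only real linear factors. So $q$ has a pair of nonreal roots.

Next, $\big((w-\alpha^2)\Delta^{-1/2}\big)_w=\frac12(\beta^2-\alpha^2)(w-\alpha^2)\Delta^{-3/2}$, so that
$$\Lambda[(w-\alpha^2)G]=\frac2{\beta^2-\alpha^2}J\big[(w-\alpha^2)g^{1/2}(Gg^{-3/2})_w\big].$$
Since $g_w<0$, it follows that
$$\mathfrak L[w-\alpha^2]>0,\qquad \mathfrak L[(w-\alpha^2)(w-\eta)^3]>0\quad(\eta\le\alpha^2). \tag{2.6}$$
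In particular $q(\alpha^2)>0$. For an indefinite wave $q$ therefore changes sign, which proves the first claim.

For a critical wave the real root is double. By (2.6) it is finite and exceeds $\alpha^2$. Taking $z=w-\eta$ in (2.5) gives $(\eta-\alpha^2)(\eta-\beta^2)q''(\eta)>0$. Since $q''(\eta)\geq0$, the second claim follows. ∎

We also need $q$ in a more explicit form. Put
$$\eta=c\zeta-pr,\qquad s=\varphi-p,\qquad v=\zeta-p,\qquad y=\zeta-r,$$
and, for $j\in\{0,p,r\}$,
$$M_j=I[(\varphi-j)^{-2}]=\Lambda[h/(\varphi-j)].$$
Clearly $M_0,M_r>0$.

**Lemma 2.** Scale so that $r-p=1$. Then
$$\frac q{c^4}=y^4M_r-v^4M_p+I\Big[4v-1-2s-\frac6c(s-v)^2\Big]+\frac{(4c\zeta-pr)I[h]-\frac12I[W]}{c^3}. \tag{2.7}$$
For polynomials $G(\varphi)$ of degree at most two,
$$W(j)M_j=I\big[(\varphi-\tfrac c3)^2-(j-\tfrac c3)^2\big],\qquad \partial_bI[G]=\sum_j\frac{G(j)M_j}{W_{\varphi\varphi}(j)}. \tag{2.8}$$
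Moreover $M_p>0$ and $q''(r^2)<0$.

*Proof.* We have $w-\eta=h+X$ with $X=c(\varphi-\zeta)$. Expanding (2.4) and applying (2.3) gives
$$q=\Lambda[X^4]+I[2\varphi h(4X+3h)+6\varphi W]-cI[6X^2+4Xh+h^2].$$
By (2.3), the middle term equals $-cI[W]$. The same identities give $I[Xh]=-c\zeta I[h]$ and $I[h^2]=prI[h]-\frac12I[W]$. Dividing $(s-v)^4$ by $h=s(s-1)$ gives
$$\Lambda[(s-v)^4]=y^4M_r-v^4M_p-I[2s+1-4v].$$
This proves (2.7).

The first formula in (2.8) is the first identity in (2.3) with $G=1/(\varphi-j)$. The second follows from $\partial_bI[G]=\frac14\Lambda[G/\varphi]$ and the partial fraction expansion of $G/(\varphi h)$. Together they give
$$\partial_b\big(W(p)M_p\big)=\frac{cM_r+(p+2)M_0}{12r}>0. \tag{2.9}$$
Since $W(p)=b-b_L$, we get $M_p>0$. Finally, $\eta=r^2$ corresponds to $y=0$, where the second $\zeta$-derivative of (2.7) is $-12M_p-12I[1]/c<0$. ∎

## 3. Solutions to a third-order ordinary differential equation

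In the moving frame, the linearization of Eq. (1.2) is the operator
$$\mathcal L=c\,\partial_\xi-(\partial_\xi-\partial_\xi^3)\,2\varphi$$
on $L^2(\mathbb R)$, with domain $H^3(\mathbb R)$. The wave is *spectrally stable* if the spectrum of $\mathcal L$ lies on the imaginary axis. It is *modulationally unstable* if the spectrum has points with positive real part arbitrarily close to $0$.

The equation $\mathcal L^*Y=-\lambda Y$ reads
$$Y'''-h_wY'=\frac\lambda{2\varphi}Y. \tag{3.1}$$
We use the following standard facts [11]. The spectrum is symmetric about both axes, and $\lambda$ belongs to it if and only if (3.1) has a Floquet multiplier of modulus one. Since $\varphi$ is even, the multipliers $\rho_1,\rho_2,\rho_3$ are the roots of
$$\rho^3-f(\lambda)\rho^2+f(-\lambda)\rho-1,$$
where $f$ is the trace of the monodromy matrix. The discriminant $D(\lambda)=\prod_{i<j}(\rho_i-\rho_j)^2$ is even, entire, and real on both axes. For imaginary $\lambda$, all multipliers have modulus one if $D\le0$. If $D>0$, their moduli are $R,1,1/R$ with $R>1$.

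Let $l_i=\mathfrak L[w^i]$, and put
$$H=(l_{i+j})_{0\le i,j\le2},\qquad S=l_0l_4-4l_1l_3+3l_2^2.$$
The discriminant of $q$ is a positive multiple of $S^3-27(\det H)^2$.

**Lemma 3.** An indefinite wave is modulationally unstable. For a definite wave, $\rho_j=1+\kappa_j\lambda+O(\lambda^2)$, where the $\kappa_j$ are real and distinct and $\kappa_1\kappa_2\kappa_3>0$.

*Proof.* On the line $\operatorname{Im}\xi=\delta$, Eq. (3.1) has the same multipliers and can be written as $(W^{3/2}Y_{ww})_w=\lambda Y/(2\varphi)$. Put
$$e=(1,\ w,\ w^2-W)^{\mathsf T},\qquad \hat e=(w^2+W-2wh,\ 2h-2w,\ 1)^{\mathsf T}.$$
Then $\hat e^{\mathsf T}e=0$ and $\hat e_w=(c/\varphi)(w,-1,0)^{\mathsf T}$. For $\lambda\neq0$, the periodic substitution
$$Y=wZ_0-Z_1,\qquad Y_w=Z_0,\qquad W^{3/2}Y_{ww}=\frac\lambda{2c}\hat e^{\mathsf T}Z$$
therefore turns (3.1) into
$$Z'=\frac\lambda{2cW}\,e\,\hat e^{\mathsf T}Z.$$
The monodromy matrix of this system is $\mathrm{Id}-\frac\lambda{2c}\Lambda[e\hat e^{\mathsf T}]+O(\lambda^2)$. By (2.3), row $i$ of $\Lambda[e\hat e^{\mathsf T}]$ is $(l_{i+2},-2l_{i+1},l_i)$. The characteristic polynomial of this matrix is
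$$X^3-SX-2\det H,$$
with discriminant $4(S^3-27(\det H)^2)$.

For an indefinite wave this discriminant is negative, by Lemma 1. So there is an analytic multiplier with $\log\rho=\kappa\lambda+O(\lambda^2)$ and $\kappa\notin\mathbb R$. For small real $\theta\ne0$, the equation $\rho=e^{i\theta}$ has the solution $\lambda=i\theta/\kappa+O(\theta^2)$, which lies off the imaginary axis.

For a definite wave, $\mathfrak L[(x_0+x_1w)^4]$ is a product of two positive definite quadratic forms. Diagonalizing both brings it to $x_0^4+6mx_0^2x_1^2+x_1^4$ with $m\ge1/3$. The substitution replaces $H$ by a congruent matrix and preserves the sign of the discriminant. By Lemma 2, $\mathfrak L[(w-r^2)^2]<0$, so $H$ is not positive semidefinite. This forces $m>1$. In the normal form, $\det H=m(1-m^2)<0$ and $S^3-27(\det H)^2=(9m^2-1)^2>0$. Finally, $\kappa_1\kappa_2\kappa_3=-\det H/(4c^3)$. ∎

**Lemma 4.** Consider a continuous path of waves, indexed by $\nu\in[0,1]$, which starts at a constant state and is definite for $\nu>0$. Then every wave with $\nu>0$ is spectrally stable.

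*Proof.* All estimates below are uniform along the path.

*Step 1: large $\lambda$.* Put $\lambda=\mu^3$, $\omega=e^{2\pi i/3}$, $\vartheta=(2\varphi)^{-1/3}$, $L=\int_0^T\vartheta\,d\xi$ and $m_j=e^{\omega^j\mu L}$. In the variables $Y^{(i)}/(\mu\vartheta)^i$, $i=0,1,2$, the coefficient matrix of (3.1) is
$$\mu\vartheta C-(\vartheta'/\vartheta)\operatorname{diag}(0,1,2)+O(\mu^{-1}),$$
where $C$ is a cyclic permutation matrix. Diagonalize $C$, and remove the off-diagonal terms of order one by a periodic substitution $\mathrm{Id}+O(\mu^{-1})$. This leaves $\operatorname{diag}(\omega^j\mu\vartheta-\vartheta'/\vartheta)+O(\mu^{-1})$. Gronwall's inequality gives
$$f(\pm\lambda)=\sum_jm_j^{\pm1}+O(F_\pm/|\mu|),\qquad F_\pm=\max_j|m_j|^{\pm1}. \tag{3.2}$$
For large $\lambda$ with $\operatorname{Re}\lambda\ge0$, take $|\arg\mu|\le\pi/6$. Then one multiplier is $\rho_3\sim e^{\mu L}$, and the other two are bounded. For $\lambda\to+\infty$, (3.2) also gives
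$$(\rho_1+\rho_2)\sqrt{\rho_3}=2\cos\big(\tfrac{\sqrt3}2\mu L\big)+o(1). \tag{3.3}$$

Insert (3.2) in the formula for the discriminant of a cubic, and use $F_\pm\le F_\mp^2$. The result is
$$D=-64\prod_j\sin^2\big(\tfrac{\sqrt3}2\omega^j\mu L\big)+o(F_+^2F_-^2).$$
Define $\lambda_N>0$ by $\sqrt3L\lambda_N^{1/3}=(2N+1)\pi$. On the circle $|\lambda|=\lambda_N$ the leading term is bounded below in modulus by a constant times $F_+^2F_-^2$. By Rouché's theorem, $D$ has exactly $4N+2$ zeros in $|\lambda|<\lambda_N$ for all large $N$.

*Step 2: the zeros of $D$.* Put
$$E_\nu(\lambda)=\frac{f(\lambda)-f(-\lambda)}{\lambda^3}=\frac{\prod_j(\rho_j-1)}{\lambda^3}.$$
Fix $\nu'>0$. In this step and the next, assume that $E_\nu>0$ on $[0,\infty)$ for all $\nu\le\nu'$.

For $\lambda>0$ there is then an odd number of real multipliers greater than one. Their total product is one, so there is exactly one, namely $\rho_3$, and it is simple. Choose a continuous basis of the complementary invariant plane for $(\nu,\lambda)\in[0,\nu']\times(0,\infty)$. On this plane, $\sqrt{\rho_3}$ times the monodromy matrix lies in $SL_2(\mathbb R)$.

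Let $\Theta(\nu,\lambda)$ be a continuous lift of its rotation angle. Then $D\ge0$ where $\Theta\in\pi\mathbb Z$. Elsewhere $\rho_{1,2}=\rho_3^{-1/2}e^{\pm i\Theta}$ and $D<0$. All multipliers tend to one as $\lambda\to0$, so we can normalize $\Theta$ to be near $0$ for small $\lambda$.

At the constant state, the Floquet exponents solve $\sigma^3+k_0^2\sigma=\lambda/(2p)$. If $\sigma_3$ is the real root, then
$$|\Theta(0,\lambda)|=T\sqrt{k_0^2+\tfrac34\sigma_3^2}-2\pi,\qquad |\Theta(0,\lambda_N)|=(N-\tfrac32)\pi+o(1).$$
By (3.3), $\Theta(\nu,\lambda_N)$ stays near an odd multiple of $\pi/2$ as $\nu$ varies. So the last formula also holds at $\nu'$.

Now consider the wave $\nu'$. By Lemma 3, $D=d_0\lambda^6+O(\lambda^8)$ with $d_0>0$. Thus $D$ has a positive zero before $|\Theta|$ reaches $\pi/2$. It has at least two more, counted with multiplicity, for each of the values $\pi,2\pi,\dots,(N-2)\pi$ that $|\Theta|$ must cross.

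This gives at least $2N-3$ zeros in $(0,\lambda_N)$, as many negative zeros, and six at the origin. On the imaginary axis $D$ is negative near $0$ and positive near infinity, which gives two further zeros $\pm i\omega_1$. The total is already $4N+2$. Hence $\pm i\omega_1$ are the only nonreal zeros of $D$.

*Step 3: stability of the wave $\nu'$.* By Step 2, $\rho_3$ continues analytically, as a simple multiplier, to the half-plane $\operatorname{Re}\lambda>0$. For large $\lambda$ it is the largest multiplier. On the segment $[-i\omega_1,i\omega_1]$ all multipliers have modulus one. On the rest of the imaginary axis their moduli are distinct, so $\rho_3$ is the largest there too.

The functions
$$-\log|\rho_3|\qquad\text{and}\qquad\log\max(|\rho_1|,|\rho_2|)$$
are therefore subharmonic and bounded above in the half-plane, with boundary values at most zero. Both are negative for large real $\lambda$. By the Phragmén–Lindelöf and maximum principles, both are negative throughout. So no spectrum lies in the half-plane.

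*Step 4: removing the assumption.* The constant state satisfies $E_0>0$ on $[0,\infty)$, by the explicit exponents above. For every $\nu$, the function $E_\nu$ is positive at $0$ and for large $\lambda>0$, by Lemma 3 and Step 1. Positivity on $[0,\infty)$ is thus an open condition in $\nu$.

Suppose that it first fails at $\nu_1>0$. By Step 3, $E_\nu$ has no zero in $\operatorname{Re}\lambda>0$ for $0<\nu<\nu_1$. By Hurwitz's theorem, neither has $E_{\nu_1}$. This is a contradiction. ∎

## 4. Stable and unstable periodic wave solutions to Eq. (1.2)

**Theorem.** There is a real-analytic function $A_*:(0,1)\to(\frac49,\frac{12}{25})$, with $A_*(\tau)\to\frac{12}{25}$ as $\tau\to0$, such that the following holds for every wave in (2.2).

1. If $a\ge A_*(\tau)c^2$, the wave is spectrally stable.
2. If $a<A_*(\tau)c^2$, the wave is modulationally unstable. It also has an exponentially growing $NT$-periodic mode for every sufficiently large integer $N$.

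For each $\tau$, the number $A_*(\tau)$ is the only value of $A$ at which $S^3=27(\det H)^2$.

To vary $A$ at fixed $\tau$, we use the vector field
$$V=\tfrac{3c}4\partial_c+\big(c^2-\tfrac a2\big)\partial_a-\tfrac{a^2}4\partial_b .$$
It satisfies
$$VW=-hK,\qquad K=c\varphi+pr.$$
Since $VW$ vanishes at $p$ and $r$, the critical values $W(p)$ and $W(r)$ are constant along $V$. Therefore
$$V\tau=0,\qquad VA=1-2A>0,\qquad Vb<0.$$
For fixed $\tau$, the values of $A$ allowed by (2.2) thus form an interval. It contains $[\frac49,\frac12)$, since $b_R\le0$ there.

**Lemma 5.** At a critical wave with double root $\eta$, one has $(Vq)(\eta)>0$.

*Proof.* Put $z=w-\eta$. By Lemma 1, $z<0$ on the wave. Since $VW=-\frac12KW_w$, integration by parts in (2.4) gives
$$2Vq=\Lambda[(Kz^4)_w]+6J[(Kz^2)_w]+3J[K_wW].$$
We have $K=z+\eta+a-h$. By (2.3), the terms without $K_w$ sum to
$$4\Lambda[Kz^3]+12J[Kz]=4q(\eta)-(\eta+a)q'(\eta)=0.$$
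As $K_w=c/(2\varphi)$, it follows that
$$\frac4cVq=\Lambda[z^4/\varphi]+J[(6z^2+3W)/\varphi].$$

The double root gives $\Lambda[z^4]=-J[6z^2+3W]$ and $\Lambda[z^3]=-3J[z]$. Multiply the identity
$$\frac{prz}\varphi=\zeta z+c\,h(\zeta)-\Big(\zeta+\frac\eta\varphi\Big)h$$
by $z^3$, apply $\Lambda$, and use (2.3). We obtain
$$\frac{4pr}{3c}Vq=J\Big[-\zeta(z^2+W)-c\,h(\zeta)z+\frac{\eta z^2}\varphi-\frac{\eta z^3}{6\varphi^3}+\frac{pr}\varphi(2z^2+W)\Big].$$
In the second term substitute
$$c^2h(\zeta)=(\varphi+p)(\varphi+r)h-z^2-(2\eta-p^2-r^2)z,$$
and apply (2.3) with $G=(\varphi+p)(\varphi+r)z$. This yields
$$\frac{4pr}{3c}Vq=J\Big[\Big(c+\frac{2h}\varphi+\frac hc\Big)z^2+\Big(\frac{pr}\varphi+\varphi\Big)W+\Big(\frac2c+\frac1{2\varphi}\Big)zW-\Big(\frac1\varphi+\frac\eta{6\varphi^3}\Big)z^3\Big]. \tag{4.1}$$

If $r>2p$, then $W(2p)=\frac83p^3(2p-r)+b<0$. So $\varphi<\min(r,2p)$ on every wave. This has two consequences.

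First, $c+2h/\varphi+h/c\ge2p$. This is clear for $\varphi\le p$. For $\varphi>p$ it follows from $-2h/\varphi\le r-\varphi$ and $-h/c\le\varphi-p$.

Second, $\varphi<(4p+r)/3$. Together with $b<0$, this gives
$$W<r\varphi^2(2p-\varphi)\le p^2r\varphi .$$

The integrand in (4.1) is therefore at least
$$2pz^2-\frac5{2\varphi}|z|W+\frac{pr}\varphi W.$$
This is positive, because $z\neq0$ and $25W<32p^2r\varphi$. ∎

*Proof of the Theorem.* We examine three lines in the $(A,\tau)$ plane and then the whole region. In (1)–(3) we scale so that $r-p=1$.

**(1) $a=\frac49c^2$: every wave is indefinite.**

Here $p=1$, $r=2$, $c=3$, and $W=(s^2-1)^2-\theta^2$ with $0<\theta<1$. By symmetry $I[s]=0$. Put $n=I[s^2]/I[1]$.

Under the substitution $s=\sqrt{1-\theta}\sin\psi$, the measure defining $I$ becomes $(1+\theta-s^2)^{-1/2}d\psi$. Its density increases with $s^2$, so $n\ge(1-\theta)/2$. By (2.7), (2.8) and $I[W]>0$,
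$$\frac q{3I[1]}<27\Big(\frac{1-n}{\theta^2}y^4-\frac n{1-\theta^2}v^4\Big)+27-54y^2+(12y-32)n .$$
At $y=\theta$ the right side decreases with $n$. It is therefore at most its value at $n=(1-\theta)/2$, which is
$$-\tfrac52-\tfrac{37}2\theta-87\theta^2<0.$$

**(2) $a=\frac{12}{25}c^2$: every wave is definite.**

Here $p=2$, $r=3$, $c=5$, $W(p)=\frac53\tau$ and $b=\frac53\tau-\frac{32}3$. All decimals below are exact. Put
$$\sigma=3-\varphi,\quad k=(1-\tau)^{-1/2},\quad \epsilon=k-1,\quad B=\frac{M_r}{k^2},\quad m=\frac{M_p}B,\quad n=\frac{M_0}B .$$
Note that $\tau\le\tau k\le2\epsilon$. Formulas (2.8) give
$$I[1]=B+\tau M_p,\qquad I[\sigma]=B+\tfrac35I[h],\qquad I[\sigma^2]=I[\sigma]+I[h],\qquad n=\frac{8+3\tau m}{32-5\tau}, \tag{4.2}$$
$$\partial_\tau B=-\frac{5M_p+M_0}{24},\qquad \partial_\tau(\tau M_p)=\frac{5k^2B+4M_0}{36},\qquad \partial_\tau I[h]=\frac5{12}M_0. \tag{4.3}$$

We first show that
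$$m\le\frac k6,\qquad I[h]\le\frac{\tau B}5. \tag{4.4}$$
By (4.3),
$$\partial_\tau(\tau m)=\frac{5k^2+4n}{36}+\frac{\tau m(5m+n)}{24}.$$
If $m\le k/6$, then (4.2) gives $n\le\frac14+\frac\epsilon7$. So at $m=k/6$ the right side is at most
$$\frac{5k^2+1}{36}+\frac\epsilon{63}+\frac{5(k^2-1)}{864}+\frac\epsilon{72}\Big(\frac14+\frac\epsilon7\Big)\le\frac16+0.31\epsilon+0.15\epsilon^2 .$$
For $\tau>0$ this is smaller than
$$\partial_\tau\Big(\frac{\tau k}6\Big)=\frac{k+k^3}{12}=\frac16+\frac\epsilon3+\frac{\epsilon^2}4+\frac{\epsilon^3}{12}.$$
Hence $P=\tau(k/6-m)$ satisfies $\partial_\tau P>C(\tau)P$, with $C$ locally bounded on $[0,1)$, and $P(0)=0$. This proves the first bound in (4.4).

Since $\int_0^\tau k\le2\tau$, we get $\int_0^\tau m\le\tau/3$ and $\int_0^\tau n\le\frac{11}{28}\tau$. By (4.3), $B$ decreases, and
$$\log\frac{B(0)}B\le\frac1{24}\Big(\frac53+\frac{11}{28}\Big)<\log1.1 .$$
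Thus $I[h]\le\frac5{12}\cdot\frac{11}{28}\cdot1.1\,\tau B<\tau B/5$, which is the second bound.

By (2.3), $I[h]=\frac12I[s^2\sigma]\ge0$ and $I[W]=2I[\varphi s^2\sigma]\le12I[h]$. Put $\chi=1+4y-1.2y^2$. Inserting (4.2) in (2.7) gives
$$\frac q{625B}\ge k^2y^4+1.8+1.6y-1.2y^2-m(v^4-\tau\chi)-(1.28y+0.336)\frac{I[h]}B. \tag{4.5}$$
We have $v^4-\chi=y^2(y^2+4y+7.2)\ge0$, hence $v^4-\tau\chi\ge0$. So we may replace $m$ by $k/6$. The terms of (4.5) other than the last then become
$$\tfrac56v^2(1.4-y)^2+\epsilon^2y^4+\epsilon\Big[y^2\big(\tfrac{11}6y^2-\tfrac23y-1.2\big)+\frac\chi{6k}\Big].$$
The first two terms sum to at least $1.8\,\epsilon y^2v(1.4-y)$. The whole expression is therefore at least
$$\epsilon\Big[y^2\big(\tfrac1{30}y^2+\tfrac4{75}y+1.32\big)+\frac\chi{6k}\Big]\ge\frac\epsilon{6k}(1+4y+6.3y^2).$$
By (4.4), $0\le I[h]/B\le2\epsilon/(5k)$. Consequently
$$\frac q{625B}\ge\frac\epsilon{6k}\min\big(1+4y+6.3y^2,\ \ 0.1936+0.928y+6.3y^2\big)>0,$$
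since both quadratics have negative discriminant. The leading coefficient of $q$ is $M_r-M_p\ge B(k^2-k/6)>0$. So the wave is definite.

**(3) $\tau\to0$.**

At $\tau=0$ we have $I[G]=G(p)I[1]$ for regular $G$. Thus $M_r=I[1]$ and $M_0=I[1]/p^2$, and (2.9) gives $M_p$. Formula (2.7) becomes
$$\frac q{c^4I[1]}=v^2\Big[\frac{(5p-2)(2p+1)}{12p^2}v^2-4v+\frac{12p}{2p+1}\Big].$$
The bracket has discriminant $8/p-4$. This is positive when $p<2$, that is, when $A<12/25$. For each such $A$, all sufficiently small waves are indefinite.

**(4) The whole parameter region.**

By Lemma 1, near a critical wave the polynomial $q$ has a nondegenerate local minimum close to the double root. The minimum value is analytic in the parameters, and its sign decides the type of the wave. By Lemma 5, this value has positive derivative with respect to $A$ at fixed $\tau$.

So on each line of constant $\tau$, a critical wave has indefinite waves immediately to its left and definite waves immediately to its right. Hence the line contains at most one critical wave. By (1) and (2) it contains exactly one, at some $A_*(\tau)\in(\frac49,\frac{12}{25})$. The implicit function theorem shows that $A_*$ is analytic, and (3) gives its limit as $\tau\to0$.

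Waves with $A<A_*(\tau)$ are indefinite, so Lemma 3 gives modulational instability. Taking $\theta=\pm2\pi/N$ in its proof gives the growing $NT$-periodic modes.

Waves with $A>A_*(\tau)$ are definite. Each can be joined to the constant state $(\frac{12}{25},0)$ through definite waves, first at fixed $\tau$ and then along $A=\frac{12}{25}$. By Lemma 4 they are spectrally stable.

For $A=A_*(\tau)$, fix $\rho$ with $|\rho|=1$ and let $A$ decrease to $A_*(\tau)$. The function $\rho^3-f(\lambda)\rho^2+f(-\lambda)\rho-1$ has no zero in $\operatorname{Re}\lambda>0$ for $A>A_*(\tau)$. Its limit is not identically zero, by (3.2). By Hurwitz's theorem the limit has no zero there either, so the critical wave is stable.

Finally, by Lemmas 1 and 3, $S^3-27(\det H)^2$ is negative, zero or positive according as the wave is indefinite, critical or definite. ∎

## 5. Conclusion

We have classified the smooth periodic waves of the osmosis K(2,2) equation by their spectral stability. In the parameters of [5]:

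- For $0<a\le\frac49c^2$, every wave is modulationally unstable.
- For $\frac49c^2<a<\frac{12}{25}c^2$, a wave is stable exactly when $a\ge A_*(\tau)c^2$.
- For $\frac{12}{25}c^2\le a<\frac12c^2$, every wave is stable, and the constant $\frac{12}{25}$ cannot be lowered.

The curve $A_*$ is given implicitly by one equation in complete elliptic integrals. The results concern the linearized equation; nonlinear stability is not treated here.
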